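\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorol}[introtheorem]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\tW}{\widetilde W}
\newcommand{\bI}{\breve{\mathcal I}}
\newcommand{\bK}{\breve{\mathcal K}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\bc}{\mathbf c}

\title[Newton strata of maximal dimension]{Newton strata of maximal dimension in unitary Shimura varieties with parahoric level}
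\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the generic Newton polygon on every irreducible component of the special fiber of a $\mathrm{GU}(r,s)$ Shimura variety at an odd inert prime, for all signatures and all parahoric levels. The slopes are read off from the conserved quantities of the periodic box-ball system. At Iwahori level, we deduce a classification of the Newton strata of maximal dimension in terms of partitions, and a product formula for the number of maximal Kottwitz-Rapoport strata in which each of them is dense. We also obtain the dimension of the supersingular locus. For an arbitrary reductive group and parahoric level, we classify the cases in which the basic locus has maximal dimension, extending a result of G\"ortz, He and Rapoport.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the first questions about the reduction modulo $p$ of a Shimura variety is which isogeny classes of $p$-divisible groups occur at its generic points. At hyperspecial level there is only one. For Shimura varieties of PEL type, Wedhorn \cite{Wed} proved that the $\mu$-ordinary locus is dense, and Hamacher \cite{Ham} computed the dimension of every other Newton stratum. This fails at parahoric level. Stamm \cite{Sta} discovered that Hilbert-Blumenthal surfaces with Iwahori level at an inert prime have irreducible components which are entirely supersingular. The dimensions of the Newton strata at parahoric level are not known in general, see \cite{Rap,HR,He16} for a discussion of this problem. Partial answers include the work of G\"ortz and Yu \cite{GY} in the Siegel case, of Hartwig \cite{Har} on $p$-rank strata, and of He and Yu \cite{HY} for sufficiently regular cocharacters.

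This paper is concerned with the Newton strata of maximal dimension, that is, those which are dense in some irreducible component of the special fiber. The two extreme strata have been studied before. He and Nie \cite{HN} described the $\mu$-ordinary locus and gave criteria for its density. G\"ortz, He and Rapoport \cite{GHR} gave a criterion, in terms of $\sigma$-supports, for the basic locus to have maximal dimension. They made it explicit at Iwahori level, and at general parahoric level they classified the cases in which the basic locus is moreover equidimensional.

The strata in between are governed by the generic Newton points of Iwahori double cosets. These have been expressed as a maximum over a Bruhat interval by Viehmann \cite{Vie}, related to Demazure powers by He \cite{He21}, and expressed through the quantum Bruhat graph by Mili\'cevi\'c \cite{Mil} and Schremmer \cite{Sch}. These results allow one to compute any given example. To our knowledge, the list of the Newton strata of maximal dimension was not known for unitary groups of general signature at an inert prime. We determine it here. It turns out to be long, and the denominators of the slopes are unbounded as the signature grows. We do not compute the dimension of the non-basic strata of positive codimension.

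\subsection*{Generic Newton polygons}

Let $1\leq r\leq s$ and $n=r+s$. Consider the Shimura variety of a hermitian space of signature $(r,s)$ over an imaginary quadratic field, and an inert prime $p>2$. Put $\epsilon=0$ if the hermitian space is split at $p$, and $\epsilon=1$ otherwise. We define an involution of $\Z$, and hence of $\Z/n\Z$, by
\[
\theta(i)\coloneqq 1-\epsilon-i .
\]
A standard parahoric level at $p$ is given by a proper subset $K\subsetneq\Z/n\Z$ stable under $j\mapsto -j-\epsilon$. The Iwahori level corresponds to $K=\emptyset$. Let $\Sh_K$ be the geometric special fiber of the Rapoport-Zink integral model. It has pure dimension $rs$. Its Ekedahl-Kottwitz-Oort-Rapoport (EKOR) strata of dimension $rs$ are indexed by
\[
\Lambda_K\coloneqq\Big\{\lambda\in\{0,1\}^{\Z/n\Z}\ \Big|\ \sum_i\lambda_i=r,\quad (\lambda_j,\lambda_{j+1})\neq(0,1)\text{ for all }j\in K\Big\},
\]
and their union is dense. For $K=\emptyset$ they are the maximal Kottwitz-Rapoport (KR) strata.

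Given $\lambda\in\Lambda_K$, let $2f$ be the number of indices $i$ such that $\lambda_i\neq\lambda_{\theta(i)}$. Erasing these letters leaves a cyclic word in $0$ and $1$. In this word, erase simultaneously all the pairs $10$ of consecutive letters, and repeat until no $1$ is left. Let $m\geq0$ be the number of steps, and let $c_j$ be the number of pairs erased at step $j$. Then $\bc=(c_1\geq\dots\geq c_m)$ is a partition of $r-f$. We call $(f,\bc)$ the \emph{type} of $\lambda$. This erasing process is known as $10$-elimination. It computes the conserved quantities of the periodic box-ball system \cite{YYT}.

\begin{introtheorem}[Theorem \ref{Theo:Generic}]\label{A}
Let $\lambda\in\Lambda_K$ have type $(f,\bc)$. At every generic point of the EKOR stratum indexed by $\lambda$, the slopes of the Newton polygon are
\begin{itemize}
\item $0$ and $1$, each with multiplicity $2f$,
\item $\frac1{2c_j}$ and $1-\frac1{2c_j}$, each with multiplicity $2c_j$, for $1\leq j\leq m$,
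\item $\frac12$ with multiplicity $2(s-r)$.
\end{itemize}
The multiplicities of equal slopes are to be added. The Newton strata of $\Sh_K$ of dimension $rs$ are exactly those obtained in this way.
\end{introtheorem}

\subsection*{Classification at Iwahori level}

The polygon of Theorem \ref{A} determines $(f,\bc)$, so it remains to find which types occur. Let $\kappa$ be the number of fixed points of $\theta$ in $\Z/n\Z$. Thus $\kappa=1$ if $n$ is odd, and $\kappa=2\epsilon$ if $n$ is even. Given $0\leq f\leq r$ and a partition $\bc$ of $r-f$ with $m$ parts, we put $c_{m+1}\coloneqq0$ and
\[
n_j\coloneqq n-2(f+c_1+\dots+c_j),\qquad
\kappa_j\coloneqq\begin{cases}\kappa&\text{if $j$ is even},\\ 2-\kappa&\text{if $j$ is odd}.\end{cases}
\]

\begin{introtheorem}[Theorem \ref{Theo:Count} and Corollary \ref{Cor:List}]\label{B}
The number of maximal KR strata of $\Sh_\emptyset$ of type $(f,\bc)$ is
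\begin{equation}\label{Eq:Count}
2^f\binom{(n-\kappa)/2}{f}\prod_{j=1}^m\,[x^{c_j-c_{j+1}}]\,\frac{(1+x)^{\kappa_{j-1}}}{(1-x^2)^{(n_j+\kappa_{j-1})/2}} .
\end{equation}
Consequently, the Newton strata of $\Sh_\emptyset$ of dimension $rs$ are in bijection with the following pairs $(f,\bc)$.
\begin{enumerate}
\item If $n$ is odd: all pairs.
\item If $n$ is even and $\epsilon=0$: the pairs such that $c_j\equiv c_{j+1}\bmod 2$ for all odd $j\leq m$, and such that $m$ is even in case $r=s$.
\item If $n$ is even and $\epsilon=1$: the pairs such that $c_j\equiv c_{j+1}\bmod 2$ for all even $j$ with $2\leq j\leq m$, and such that $m$ is odd in case $r=s$.
\end{enumerate}
\end{introtheorem}

For $n$ odd, the number of Newton strata of maximal dimension is therefore the number of partitions of size at most $r$. For instance, in signature $(3,4)$ the $35$ maximal KR strata are distributed as follows.
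\[
\begin{array}{c|ccccccc}
f&3&2&1&1&0&0&0\\
\bc&\emptyset&(1)&(2)&(1,1)&(3)&(2,1)&(1,1,1)\\ \hline
\text{slopes}<1/2&0^6&0^4&0^2,(1/4)^4&0^2&(1/6)^6&(1/4)^4&\text{none}\\
\text{KR strata}&8&12&6&6&1&1&1
\end{array}
\]

\subsection*{The basic locus}

For the basic stratum we can treat all groups. Let $G$ be a connected reductive group over a $p$-adic field $F$, and let $\{\mu\}$ be a conjugacy class of cocharacters. Since the question is compatible with products, we assume that $G_{\mathrm{ad}}$ is $F$-simple and that $\mu$ is not central. Let $\bS$ be the set of nodes of the affine Dynkin diagram. It carries actions of the Frobenius $\sigma$ and of the length zero element $\tau$ attached to $\mu$. For a parahoric level $K\subseteq\bS$, the group-theoretic model of the basic Rapoport-Zink space is a union of affine Deligne-Lusztig varieties $X(\mu,\tau)_K$. Its dimension is at most $\langle2\rho,\mu\rangle$.

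\begin{introtheorem}[Theorem \ref{Theo:Basic}]\label{C}
We have $\dim X(\mu,\tau)_K=\langle2\rho,\mu\rangle$ if and only if $\mu$ is minuscule for the \'echelonnage root system, and there is a $\tau\sigma$-stable set $\Theta\subseteq\bS$, consisting of one special node in each connected component, such that
\[
K\cap\sigma(\Theta)\subseteq\Theta .
\]
In this case the sets $\Theta$ are in bijection with the $J_\tau(F)$-orbits of irreducible components of dimension $\langle2\rho,\mu\rangle$.
\end{introtheorem}

For $K=\emptyset$, the equivalence recovers the criterion of \cite{GHR}. In the unitary case we get a little more.

\begin{introcorol}[Corollary \ref{Cor:Supersingular}]\label{D}
The supersingular locus of $\Sh_K$ has dimension $rs$ if and only if $2j\equiv r-\epsilon\bmod n$ for some $j\notin K$. At Iwahori level, its dimension is $rs$ if $n$ is odd or $r\equiv\epsilon\bmod2$, and it is $rs-1$ otherwise.
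\end{introcorol}

Let us outline the proof of Theorem \ref{A}. After lifting to Iwahori level, we must find the largest Newton point in a double coset. We bound it from above by an inequality of Mazur type, in which the two factors of the square of Frobenius are measured against two different points of the base alcove. Each edge of the polygon requires its own pair of points, and these are produced by running $10$-elimination backwards. The erased pairs also define two affine permutations, which give the matching lower bound.

\section*{Notations}

Let $F$ be a $p$-adic field with uniformizer $\pi$. Let $\breve F$ be the completion of its maximal unramified extension, with normalized valuation $v$ and Frobenius $\sigma$. We write $[x^e]\,Q$ for the coefficient of $x^e$ in a power series $Q$, and $\mathbf 1_U$ for the indicator function of a set $U$. In a tuple, $a^k$ means that $a$ is repeated $k$ times. The length and the Bruhat order of an Iwahori-Weyl group are denoted by $\ell$ and $\leq$. The Demazure product $w*w'$ is the largest element of $\{uu'\mid u\leq w,\ u'\leq w'\}$.

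\section{Affine Deligne-Lusztig varieties}\label{Section2}

\subsection{The group-theoretic setting}

Let $G$ be a connected reductive group over $F$. We fix a $\sigma$-stable apartment $\mathcal A$ of the reduced building of $G_{\breve F}$ and a $\sigma$-stable alcove $\mathfrak a\subset\mathcal A$. Let $\bI$ be the corresponding Iwahori subgroup. Let $\tW=W_a\rtimes\Omega$ be the Iwahori-Weyl group, and let $\bS$ be the set of simple reflections of $W_a$. The class $\{\mu\}$ determines a conjugacy class $T_\mu\subset\tW$ of translations, all of length
\[
d\coloneqq\langle2\rho,\mu\rangle .
\]
Let $\tau\in\Omega$ be such that $T_\mu\subset W_a\tau$. We also write $\tau$ for a representative in $G(\breve F)$, and $J_\tau$ for its $\sigma$-centralizer.

A parahoric level is a $\sigma$-stable subset $K\subseteq\bS$ generating a finite group $W_K$. Let $\bK\supseteq\bI$ be the associated parahoric subgroup, and let ${}^K\tW$ be the set of $w$ which are minimal in $W_Kw$. We put
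\[
\Adm(\mu)\coloneqq\{w\in\tW\mid w\leq t\text{ for some }t\in T_\mu\},\qquad {}^K\Adm(\mu)\coloneqq\Adm(\mu)\cap{}^K\tW .
\]
For $b\in G(\breve F)$, with dominant Newton point $\nu_b$, we define
\begin{align*}
X_w(b)&\coloneqq\{g\in G(\breve F)/\bI\mid g^{-1}b\sigma(g)\in\bI w\bI\},\\
X(\mu,b)_K&\coloneqq\{g\in G(\breve F)/\bK\mid g^{-1}b\sigma(g)\in\bK\,\Adm(\mu)\,\bK\}.
\end{align*}
Let $[b_w]$ be the generic $\sigma$-conjugacy class of $\bI w\bI$, and let $\nu_w^{\mathrm{gen}}$ be its Newton point. For $w=u\tau$ with $u\in W_a$, the \emph{$\sigma$-support} of $w$ is the smallest $\tau\sigma$-stable subset of $\bS$ containing the support of $u$. We say that it is \emph{of finite type} if it generates a finite group.

We will use the following known results.

\begin{theo}\label{Theo:Known}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{GH}, \cite[Section 6]{HR}, see also \cite{GHR}.)} The variety $X(\mu,b)_K$ is the disjoint union of the images of the $X_w(b)$ for $w\in{}^K\Adm(\mu)$. These images are locally closed, and the projection of $X_w(b)$ has finite fibers.
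\item \textup{(\cite[Theorem 2.23]{He16}, see also \cite{MV}.)} If $X_w(b)\neq\emptyset$, then
\[
\dim X_w(b)+\langle2\rho,\nu_b\rangle\leq\ell(w),
\]
with equality if and only if $[b]=[b_w]$.
\item \textup{(\cite[Section 5]{GHN}, \cite{GH}.)} For $w\in W_a\tau$, the class $[b_w]$ is basic if and only if the $\sigma$-support of $w$ is of finite type. In this case $X_w(\tau)$ is the union of the $J_\tau(F)$-translates of an irreducible classical Deligne-Lusztig variety of dimension $\ell(w)$.
\item \textup{(\cite{He21}, combined with (2).)} For every $w\in\tW$,
\[
\langle2\rho,\nu_w^{\mathrm{gen}}\rangle=\lim_{M\to\infty}\frac1M\,\ell\big(w*\sigma(w)*\dots*\sigma^{M-1}(w)\big).
\]
\end{enumerate}
\end{theo}

\subsection{Classes of maximal dimension}

\begin{defi}
A class $[b]$ is \emph{of maximal dimension at level $K$} if $X(\mu,b)_K$ is non-empty and $\dim X(\mu,b)_K+\langle2\rho,\nu_b\rangle=d$.
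\end{defi}

The elements of $\Adm(\mu)$ of length $d$ are those of $T_\mu$. By Theorem \ref{Theo:Known} (1) and (2), the classes of maximal dimension at level $K$ are therefore
\begin{equation}\label{Eq:MaxClasses}
[b_t],\qquad t\in T_\mu\cap{}^K\tW .
\end{equation}

We recall how this applies to the Shimura varieties of the introduction. The EKOR strata of $\Sh_K$ are indexed by ${}^K\Adm(\mu)$. The stratum indexed by $w$ is non-empty of pure dimension $\ell(w)$, see \cite{HR,HZ,SYZ}. By the almost product structure \cite{HK} and the dimension formula for central leaves \cite{Kim}, its intersection with the Newton stratum of $[b]$ has dimension $\dim X_w(b)+\langle2\rho,\nu_b\rangle$. Hence all its generic points lie in the Newton stratum of $[b_w]$. In particular, \eqref{Eq:MaxClasses} is the list of the Newton strata of dimension $d=rs$. From now on, all the arguments are local.

\section{Basic loci of maximal dimension}\label{Section3}

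In this section, $G_{\mathrm{ad}}$ is $F$-simple and $\mu$ is not central. We have decompositions $\bS=\bigsqcup_i\bS_i$ and $\mathcal A=\prod_i\mathcal A_i$ into irreducible components, which are permuted transitively by $\sigma$ and by $\tau\sigma$.

Let $\Sigma$ be the \'echelonnage root system. With a special vertex as origin, the walls of $\mathcal A$ are the hyperplanes on which some $\alpha\in\Sigma$ takes a given integer value. For a translation $t\in\tW$, let $\vec t$ be the vector by which it acts on $\mathcal A$. We have $\langle\alpha,\vec t\,\rangle\in\Z$ for all $\alpha\in\Sigma$. We say that $\mu$ is \emph{minuscule} if these integers lie in $\{0,\pm1\}$ for $t\in T_\mu$.

For $z\in\bS$, let $a_z$ be the corresponding simple affine root and $\alpha_z\in\Sigma$ its gradient. The closed alcove $\overline{\mathfrak a}$ is defined by the inequalities $a_z\geq0$. There are integers $m_z\geq1$ such that
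\begin{equation}\label{Eq:Barycentric}
\sum_{z\in\bS_i}m_za_z=1\qquad\text{for every }i .
\end{equation}
The node $z$ is \emph{special} if $m_z=1$. If $\Theta\subseteq\bS$ consists of one special node in each $\bS_i$, we let $x_\Theta\in\overline{\mathfrak a}$ be the special vertex defined by $a_z(x_\Theta)=\mathbf 1_\Theta(z)$. Let $\mathcal S$ be the set of those $\Theta$ which are $\tau\sigma$-stable.

\begin{lem}\label{Lem:FixedPoint}
An element $t\in T_\mu$ has $\sigma$-support of finite type if and only if there is a $\tau\sigma$-fixed point $x\in\overline{\mathfrak a}$ such that $\vec t=x-\sigma(x)$. Such a point is unique, and it is equal to $x_\Theta$ for some $\Theta\in\mathcal S$.
\end{lem}

\begin{proof}
Write $t=u\tau$. The stabilizer in $W_a$ of a point of $\overline{\mathfrak a}$ is the finite group generated by the simple reflections which fix it. Moreover, a $\tau\sigma$-stable face of $\overline{\mathfrak a}$ has a $\tau\sigma$-fixed barycenter. Thus the $\sigma$-support of $t$ is of finite type if and only if $u$ fixes a $\tau\sigma$-fixed point $x\in\overline{\mathfrak a}$. For a $\tau\sigma$-fixed point we have $u(x)=t(\sigma(x))$, which gives the first assertion.

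Put $y=\sigma(x)$, and choose $i$ such that the component of $\vec t$ along $\mathcal A_i$ is non-zero. The numbers $a_z(x)-a_z(y)=\langle\alpha_z,\vec t\,\rangle$ for $z\in\bS_i$ are integers, not all zero. By \eqref{Eq:Barycentric}, one of them is positive. We have $a_z(y)\geq0$ and $a_z(x)\leq1/m_z$, so for this node $m_z=1$ and $a_z(x)=1$. Hence the component of $x$ in $\mathcal A_i$ is a special vertex, determined by $t$. Since $\tau\sigma$ fixes $x$ and permutes the components transitively, the same holds in every component.
\end{proof}

\begin{theo}\label{Theo:Basic}
If $\mu$ is not minuscule, then $\dim X(\mu,\tau)_K<d$. If $\mu$ is minuscule, the $J_\tau(F)$-orbits of $d$-dimensional irreducible components of $X(\mu,\tau)_K$ are in bijection with
\[
\{\Theta\in\mathcal S\mid K\cap\sigma(\Theta)\subseteq\Theta\}.
\]
\end{theo}

\begin{proof}
By Theorem \ref{Theo:Known} (1)--(3), these orbits are in bijection with the elements $t\in T_\mu\cap{}^K\tW$ whose $\sigma$-support is of finite type. This is the criterion of \cite{GHR}. If such a $t$ exists, then $\vec t$ is the difference of two points of $\overline{\mathfrak a}$ by Lemma \ref{Lem:FixedPoint}. Hence $\mu$ is minuscule.

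Assume now that $\mu$ is minuscule. Lemma \ref{Lem:FixedPoint} defines a map $t\mapsto\Theta$ from the set of $t\in T_\mu$ with $\sigma$-support of finite type to $\mathcal S$. It is injective, because $\Theta$ determines $\vec t$, we have $T_\mu\subset W_a\tau$, and $W_a$ acts faithfully on $\mathcal A$.

We check that it is surjective. Let $\Theta\in\mathcal S$, and put $x=x_\Theta$ and $y=\sigma(x)$. Choose $t=u\tau\in T_\mu$ such that $y+\vec t$ lies in the closure of the Weyl chamber with apex $y$ containing $\mathfrak a$. As $\mu$ is minuscule, $y+\vec t\in\overline{\mathfrak a}$. But $y+\vec t=u\tau(y)=u(x)$, and $\overline{\mathfrak a}$ meets each $W_a$-orbit only once. Hence $y+\vec t=x$, as required.

It remains to see when this element $t$ lies in ${}^K\tW$. For $z\in\bS$, we have $zt<t$ if and only if $a_z$ is negative on $\mathfrak a+\vec t$. Since $0<a_z<1$ on $\mathfrak a$, this means that the integer
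\[
\langle\alpha_z,\vec t\,\rangle=\mathbf 1_\Theta(z)-\mathbf 1_{\sigma(\Theta)}(z)
\]
is negative. Thus $t\in{}^K\tW$ if and only if $K$ does not meet $\sigma(\Theta)\setminus\Theta$.
\end{proof}

\begin{ex}\label{Ex:Connected}
Suppose that $\bS$ is connected and $\mu$ is minuscule. Then $\sigma(\Theta)\neq\Theta$ for $\Theta\in\mathcal S$, because $\vec t\neq0$. As $K$ is $\sigma$-stable, the orbits correspond to the special nodes outside $K$ which are fixed by $\tau\sigma$.
\end{ex}

\section{Generic Newton points for unitary groups}\label{Section4}

\subsection{The Iwahori-Weyl group}

Let $E/F$ be the unramified quadratic extension, and let $V$ be an $n$-dimensional $E/F$-hermitian space. Our problem depends only on the adjoint group and on the image of $\mu$ in it. We may therefore take $G=\mathrm U(V)$, so that $G(\breve F)=\mathrm{GL}_n(\breve F)$, and $\mu=(1^r,0^s)$. A Newton point $\nu=(\nu_1\geq\dots\geq\nu_n)$ of $G$ satisfies $\nu_{n+1-i}=-\nu_i$. The corresponding $p$-divisible group has slopes $\frac12+\nu_i$, each counted twice.

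We use a periodic basis, normalized as in \cite[Section 2.1]{Mul}. It is a family $(e_i)_{i\in\Z}$ such that $e_1,\dots,e_n$ is a basis of $V$ and $e_{i+n}=\pi e_i$. The hermitian product of $e_i$ and $e_j$ is $1$ if $j=\theta(i)+n$, and it is $0$ if $j\not\equiv\theta(i)\bmod n$. We use the same notation for the induced basis of $\breve F^n$, in which $\sigma^2$ acts on $G(\breve F)$ entrywise. The group $\bI$ is the stabilizer of all the lattices $\sum_{j>i}\mathcal O_{\breve F}e_j$.

Letting $w$ act by $e_i\mapsto e_{w(i)}$, we identify $\tW$ with the group of bijections $w:\Z\to\Z$ such that $w(i+n)=w(i)+n$. The description of the hermitian product gives
\[
\sigma(w)=\theta w\theta .
\]
For $i\not\equiv j\bmod n$, let $(i\ j)\in\tW$ exchange $i+kn$ and $j+kn$ for all $k$. We recall from \cite[Section 8.3]{BB} that
\begin{equation}\label{Eq:Bruhat}
\text{for } i<j,\qquad w\cdot(i\ j)<w\iff w(i)>w(j).
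\end{equation}
The simple reflections are $s_j=(j\ \,j+1)$ for $j\in\Z/n\Z$, and $\tau(i)=i+r$. Thus $\sigma$ sends the node $j$ to $-j-\epsilon$, and $\tau\sigma$ sends it to $r-\epsilon-j$.

The elements of $T_\mu$ are the $t^\lambda$ for $\lambda\in\Lambda_\emptyset$, where
\[
t^\lambda(i)=i+n\lambda_i,\qquad\text{so that}\qquad\sigma(t^\lambda)(i)=i-n\lambda_{\theta(i)} .
\]
Applying \eqref{Eq:Bruhat} to the inverse of $t^\lambda$, we see that $s_jt^\lambda<t^\lambda$ if and only if $(\lambda_j,\lambda_{j+1})=(0,1)$. Hence $t^\lambda\in{}^K\tW$ if and only if $\lambda\in\Lambda_K$.

\subsection{Cyclic words}

A \emph{cyclic word} is a map $\omega:Z\to\{0,1\}$, where $Z$ is a finite cyclically ordered set. We write $i^+$ for the successor of $i\in Z$. A \emph{descent} of $\omega$ is a pair $(i,i^+)$ carrying the letters $(1,0)$. Distinct descents are disjoint. Let $c(\omega)$ be their number, and let $\partial\omega$ be the cyclic word obtained by erasing all of them.

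\begin{defi}
Let $U\subseteq Z$. An \emph{exit} of $U$ is an element $i\in U$ such that $i^+\notin U$. We say that $U$ is \emph{adapted} to $\omega$ if $(i,i^+)$ is a descent for every exit $i$. We write $\delta_\omega(U)$ for the number of $i\in Z$ such that $\omega(i)\neq\mathbf 1_U(i)$.
\end{defi}

\begin{lem}\label{Lem:Lift}
Let $U'$ be adapted to $\partial\omega$, with $c\geq1$ exits. Then there is a set $U$ adapted to $\omega$, with $c$ exits, such that
\[
\delta_\omega(U)=\delta_{\partial\omega}(U')+c(\omega)-c .
\]
In particular $c\leq c(\omega)$.
\end{lem}

\begin{proof}
Between a position $i$ of $\partial\omega$ and its successor in $\partial\omega$, the word $\omega$ contains a possibly empty block $1010\cdots10$ of erased descents. If $i$ is an exit of $U'$, this block is non-empty. Otherwise $i$ and its successor would form a descent of $\omega$, and they would have been erased.

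We obtain $U$ by adding to $U'$ the following positions of the block which follows $i$:
\begin{itemize}
\item its first position, if $i$ is an exit of $U'$,
\item all its positions, if $i\in U'$ is not an exit,
\item none of them, if $i\notin U'$.
\end{itemize}
The exits of $U$ are the $c$ positions added in the first case, and each of them starts a descent of $\omega$. On these $c$ descents, $\omega$ agrees with $\mathbf 1_U$. On each of the other $c(\omega)-c$ descents, $\mathbf 1_U$ is constant, so it differs from $\omega$ at exactly one position.
\end{proof}

For the rest of this section, we fix $\lambda\in\Lambda_\emptyset$. Let $\omega_\lambda$ be the restriction of $\lambda$ to
\[
Z_\lambda\coloneqq\{i\in\Z/n\Z\mid\lambda_i=\lambda_{\theta(i)}\}.
\]
The involution $\theta$ exchanges the indices at which $(\lambda_i,\lambda_{\theta(i)})=(0,1)$ with those at which $(\lambda_i,\lambda_{\theta(i)})=(1,0)$. There are $f$ indices of each kind. So $\omega_\lambda$ has $r-f$ ones and $s-f$ zeros. The type $(f,\bc)$ of $\lambda$ is given by $c_j=c(\partial^{j-1}\omega_\lambda)$ for $1\leq j\leq m$, and $\partial^m\omega_\lambda$ consists of $s-r$ zeros. We put
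\[
k_j\coloneqq f+c_1+\dots+c_j,\qquad\text{so that }k_0=f\text{ and }k_m=r .
\]
For $U\subseteq\Z/n\Z$, we also put
\[
D(U)\coloneqq\#\{i\in U\mid\lambda_i=0\}+\#\{i\notin U\mid\lambda_{\theta(i)}=1\}.
\]

\begin{corol}\label{Cor:Sets}
We have $c_1\geq\dots\geq c_m$. Moreover:
\begin{enumerate}
\item For $1\leq j\leq m$, there is a set $U\subseteq\Z/n\Z$ with $c_j$ exits such that $D(U)=k_{j-1}-(j-1)c_j$.
\item If $m\geq1$, there is a set $U\subseteq\Z/n\Z$ with one exit such that $D(U)=r-m$.
\end{enumerate}
\end{corol}

\begin{proof}
The set of all the ones of $\partial^{j-1}\omega_\lambda$ is adapted, has $c_j$ exits, and has $\delta=0$. We apply Lemma \ref{Lem:Lift} $j-1$ times. This gives $c_j\leq c_{j-1}$ if $j\geq2$, and a subset of $Z_\lambda$ with $c_j$ exits and $\delta=\sum_{i<j}(c_i-c_j)$.

The word $\partial^{m-1}\omega_\lambda$ has $c_m$ ones, each of which starts a descent. Any single one of them forms an adapted set with one exit and $\delta=c_m-1$. In the same way, we get a subset of $Z_\lambda$ with one exit and $\delta=\sum_{i\leq m}(c_i-1)$.

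In both cases, we extend the subset to $\Z/n\Z$ by including $i\notin Z_\lambda$ if and only if the last element of $Z_\lambda$ before $i$ is included. This does not change the number of exits. The indices in $Z_\lambda$ contribute $\delta$ to $D(U)$. An index with $(\lambda_i,\lambda_{\theta(i)})=(0,1)$ contributes $1$, and an index with $(\lambda_i,\lambda_{\theta(i)})=(1,0)$ contributes $0$, whether or not it lies in $U$. Thus $D(U)=\delta+f$, which gives both formulas.
\end{proof}

We let $\nu^\lambda\in\mathbb Q^n$ be the dominant vector such that the coordinates of $2\nu^\lambda$ are
\begin{equation}\label{Eq:Nu}
1^f,\ \big(1-\tfrac1{c_1}\big)^{c_1},\dots,\big(1-\tfrac1{c_m}\big)^{c_m},\ 0^{s-r},\ \big(\tfrac1{c_m}-1\big)^{c_m},\dots,\big(\tfrac1{c_1}-1\big)^{c_1},\ (-1)^f .
\end{equation}

\subsection{The upper bound}

Let $g\in\bI t^\lambda\bI$. For $0\leq k\leq n$, let $N_g(k)$ be the sum of the $k$ smallest coordinates of $2\nu_g$. The coordinates of $2\nu_g$ are the slopes of the $\sigma^2$-linear operator
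\[
\phi\coloneqq g\,\sigma(g)\,\sigma^2\qquad\text{on }\breve F^n,
\]
normalized so that $\pi^a\sigma^2$ has slope $a$. Hence $N_g(k)$ is the smallest slope of $\phi$ on $\bigwedge^k\breve F^n$.

We call \emph{height function} a non-decreasing map $h:\Z\to\mathbb R$ such that $h(i+n)=h(i)+1$. Up to additive constants, these are the points of the closed base alcove. The next lemma is the usual proof of Mazur's inequality, with lattices replaced by norms.

\begin{lem}\label{Lem:Mazur}
For any two height functions $h$ and $h'$, we have
\[
N_g(k)\geq\min_S\sum_{i\in S}\big(\lambda_i+h(i)-h'(i)\big)+\min_S\sum_{i\in S}\big(h'(i)-h(i)-\lambda_{\theta(i)}\big),
\]
where $S$ runs over the subsets of $\{1,\dots,n\}$ with $k$ elements.
\end{lem}

\begin{proof}
Let $(e_S)_S$ be the standard basis of $\bigwedge^k\breve F^n$, and put
\[
v_h\Big(\sum_Sx_Se_S\Big)\coloneqq\min_S\Big(v(x_S)+\sum_{i\in S}h(i)\Big).
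\]
For $k=1$, the sets $\{v_h\geq a\}$ are lattices of the standard chain, so $\bI$ preserves $v_h$. We have $v_h(y_1\wedge\dots\wedge y_k)\geq\sum_iv_h(y_i)$, so the elements of $\bI$ do not decrease $v_h$ for any $k$. The same holds for $\sigma^2$, and for $v_{h'}$ in place of $v_h$.

Let $M$ and $M'$ be the two minima in the statement. The element $t^\lambda$ multiplies $e_i$ by $\pi^{\lambda_i}$, and $\sigma(t^\lambda)$ multiplies it by $\pi^{-\lambda_{\theta(i)}}$. As $g\in\bI t^\lambda\bI$ and $\sigma(g)\in\bI\sigma(t^\lambda)\bI$, we obtain
\[
v_h(gy)\geq v_{h'}(y)+M,\qquad v_{h'}(\sigma(g)y)\geq v_h(y)+M'
\]
for all $y\in\bigwedge^k\breve F^n$. Therefore $v_h(\phi y)\geq v_h(y)+M+M'$. If $\phi^ey=\pi^ay$ with $y\neq0$ and $e\geq1$, it follows that $a/e\geq M+M'$. We conclude by the Dieudonn\'e-Manin classification.
\end{proof}

\begin{lem}\label{Lem:Line}
If $U\subseteq\Z/n\Z$ has $c\geq1$ exits, then for all $k$,
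\[
N_g(k)\geq-k+\frac{k-D(U)}{c}.
\]
\end{lem}

\begin{proof}
Let $h$ be a function such that $h(i+1)-h(i)$ is $1/c$ if the class of $i$ is an exit of $U$, and $0$ otherwise. It is a height function. Put $h'\coloneqq h+\frac1c\mathbf 1_U$. Then $h'(i+1)-h'(i)$ is $1/c$ if $i\notin U$ and $i+1\in U$, and $0$ otherwise. So $h'$ is a height function too.

The quantity $\lambda_i-\frac1c\mathbf 1_U(i)$ is non-negative, except when $i\in U$ and $\lambda_i=0$, in which case it equals $-\frac1c$. The quantity $\frac1c\mathbf 1_U(i)-\lambda_{\theta(i)}$ is at least $\frac1c-1$, except when $i\notin U$ and $\lambda_{\theta(i)}=1$, in which case it equals $(\frac1c-1)-\frac1c$. The total number of exceptions is $D(U)$. Lemma \ref{Lem:Mazur} therefore gives $N_g(k)\geq k(\frac1c-1)-\frac1cD(U)$.
\end{proof}

\begin{prop}\label{Prop:Upper}
For every $g\in\bI t^\lambda\bI$, we have $\nu_g\leq\nu^\lambda$ in the dominance order.
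\end{prop}

\begin{proof}
Let $P(k)$ be the sum of the $k$ smallest coordinates in \eqref{Eq:Nu}. We must show that $N_g(k)\geq P(k)$. Both sides are invariant under $k\mapsto n-k$, so we may assume that $k\leq s$. We have
\[
P(k)=\begin{cases}
-k&\text{if }0\leq k\leq f,\\[2pt]
-k+(j-1)+\dfrac{k-k_{j-1}}{c_j}&\text{if }k_{j-1}\leq k\leq k_j,\ 1\leq j\leq m,\\[6pt]
m-r&\text{if }r\leq k\leq s .
\end{cases}
\]
Lemma \ref{Lem:Mazur} with $h=h'$ gives $N_g(k)\geq-\min(k,r)$. This settles the first range, and also the third one when $m=0$. For the second range, we apply Lemma \ref{Lem:Line} to the set of Corollary \ref{Cor:Sets} (1). For the third range with $m\geq1$, we apply it to the set of Corollary \ref{Cor:Sets} (2). In both cases the lower bound is exactly $P(k)$.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{Prop:Lower}
We have $\langle2\rho,\nu^{\mathrm{gen}}_{t^\lambda}\rangle\geq\langle2\rho,\nu^\lambda\rangle$.
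\end{prop}

\begin{proof}
For $1\leq j\leq m$, let $A_j\subset\Z$ (resp.\ $B_j\subset\Z$) be the set of integers whose class is the position of a $1$ (resp.\ of a $0$) in a descent of $\partial^{j-1}\omega_\lambda$. These $2m$ periodic sets are pairwise disjoint, and the elements of $A_j$ and $B_j$ alternate. We number them as
\[
\dots<a_{j,k}<b_{j,k}<a_{j,k+1}<b_{j,k+1}<\cdots,
\]
so that $a_{j,k+c_j}=a_{j,k}+n$ and $b_{j,k+c_j}=b_{j,k}+n$. We define
\[
x\coloneqq t^\lambda\prod_{j=1}^m\prod_{k=1}^{c_j}(a_{j,k}\ \,b_{j,k}),\qquad
y\coloneqq\sigma(t^\lambda)\prod_{j=1}^m\prod_{k=1}^{c_j}(b_{j,k}\ \,a_{j,k+1}).
\]
In each product the transpositions have disjoint supports. All the positions involved lie in $Z_\lambda$, so we have
\begin{gather*}
t^\lambda(a_{j,k})=a_{j,k}+n>b_{j,k}=t^\lambda(b_{j,k}),\\
\sigma(t^\lambda)(b_{j,k})=b_{j,k}>a_{j,k+1}-n=\sigma(t^\lambda)(a_{j,k+1}).
\end{gather*}
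Applying \eqref{Eq:Bruhat} once for each transposition, we get $x\leq t^\lambda$ and $y\leq\sigma(t^\lambda)$.

We now compute
\[
yx(a_{j,k})=a_{j,k+1}-n,\qquad yx(b_{j,k})=b_{j,k-1}+n,
\]
while $yx(i)=i+n(\lambda_i-\lambda_{\theta(i)})$ for every other integer $i$. Thus $(yx)^{c_j}$ shifts $A_j$ by $n(1-c_j)$ and shifts $B_j$ by $n(c_j-1)$. Among the remaining classes modulo $n$, the element $yx$ shifts $f$ of them by $n$, shifts $f$ of them by $-n$, and fixes $s-r$ of them.

Let $M$ be a positive multiple of all the $c_j$. Comparing with \eqref{Eq:Nu}, we see that $(yx)^M$ is the translation by a permutation of $2M\nu^\lambda$. So is its conjugate $(xy)^M$, whose length is therefore $2M\langle2\rho,\nu^\lambda\rangle$. On the other hand, $\sigma^2$ acts trivially on $\tW$, so that
\[
(xy)^M\leq t^\lambda*\sigma(t^\lambda)*\dots*\sigma^{2M-1}(t^\lambda).
\]
We take lengths, divide by $2M$ and apply Theorem \ref{Theo:Known} (4).
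\end{proof}

\begin{theo}\label{Theo:Generic}
For every $\lambda\in\Lambda_\emptyset$, the generic Newton point of $\bI t^\lambda\bI$ is $\nu^\lambda$. The classes of maximal dimension at level $K$ are the classes $[b_{t^\lambda}]$ for $\lambda\in\Lambda_K$. Two elements $\lambda$ give the same class if and only if they have the same type.
\end{theo}

\begin{proof}
By Proposition \ref{Prop:Upper}, the difference $\nu^\lambda-\nu^{\mathrm{gen}}_{t^\lambda}$ is a non-negative combination of simple coroots. By Proposition \ref{Prop:Lower}, its pairing with $2\rho$ is non-positive. Hence it is zero. The second assertion is \eqref{Eq:MaxClasses}.

All these classes have the same Kottwitz invariant, so they are determined by their Newton points. Finally, \eqref{Eq:Nu} determines $f$ and the parts $c_j\geq2$. The number of parts equal to $1$ is then determined by $\sum_jc_j=r-f$.
\end{proof}

Passing to the slopes $\frac12+\nu_i^\lambda$ gives Theorem \ref{A}.

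\section{Classification at Iwahori level}\label{Section5}

\subsection{Symmetric words}

We fix an oriented circle with a reflection, and we call its two fixed points the north and south \emph{poles}. A \emph{symmetric word} is a finite subset of the circle, labelled by $0$ and $1$, which is invariant under the reflection. We consider it up to symmetric isotopy. A pole is \emph{odd} if it carries a letter, and \emph{even} otherwise.

\begin{defi}
A \emph{presentation of size} $c\geq1$ is a tuple $(\eta;l_0,\dots,l_c)$ with $\eta\in\{0,1\}$ and $l_i\in\Z_{\geq0}$. It \emph{presents} the symmetric word made of $2c$ consecutive constant blocks, of lengths
\[
l_0,\ l_1,\ \dots,\ l_{c-1},\ l_c,\ l_{c-1},\ \dots,\ l_1 .
\]
The letters of the blocks alternate, starting with $\eta$. The blocks of lengths $l_0$ and $l_c$ are centered at the north and south poles respectively.
\end{defi}

The parities of the poles are those of $l_0$ and $l_c$. In a non-constant symmetric word, each pole is the center of a maximal constant block, and these two blocks are distinct. Hence a symmetric word $\omega$ with $c\geq1$ descents has a unique presentation $(\eta;l_0,\dots,l_c)$ of size $c$ in which all the $l_i$ are positive.

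Erasing the descents shortens each maximal constant block by one letter. We may therefore regard $\partial\omega$ as the symmetric word presented by $(\eta;l_0-1,\dots,l_c-1)$. With this convention, $\partial$ changes the parity of both poles.

\begin{lem}\label{Lem:Fibers}
Let $\omega'$ be a symmetric word with $N$ letters, $c'$ descents and $e$ even poles. For $c\geq1$, the number of symmetric words $\omega$ with $c$ descents such that $\partial\omega=\omega'$ is
\[
[x^{c-c'}]\,\frac{(1+x)^{e}}{(1-x^2)^{(N+e)/2}} .
\]
\end{lem}

\begin{proof}
By the discussion above, we must count the presentations of $\omega'$ of size $c$. If $N=0$, there are two, given by the choice of $\eta$. In this case $e=2$ and $c'=0$, and the series is $(1+x)/(1-x)$, so the formula holds.

Assume that $N\geq1$. Let $u$ be the linear word read along a closed half circle, from the north pole to the south pole. It has $L=(N+2-e)/2\geq1$ letters, and it changes letter $c'$ times. A presentation of size $c$ amounts to a factorization of $u$ into $c+1$ possibly empty constant blocks with alternating letters, in which the block at an odd pole is non-empty. The lengths of these blocks are $\lceil l_0/2\rceil,l_1,\dots,l_{c-1},\lceil l_c/2\rceil$.

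Such a factorization is given by placing $c$ cuts in the $L-1$ inner gaps and at the two ends of $u$, subject to the following rules.
\begin{itemize}
\item An inner gap receives an odd number of cuts if its two neighboring letters differ, and an even number otherwise.
\item An end receives no cut if its pole is odd, and any number of cuts if its pole is even.
\end{itemize}
The letter $\eta$ is then determined. The generating series for the number of cuts is
\[
\frac{x^{c'}}{(1-x^2)^{L-1}(1-x)^{e}}=\frac{x^{c'}(1+x)^e}{(1-x^2)^{(N+e)/2}} .\qedhere
\]
\end{proof}

\begin{theo}\label{Theo:Count}
Let $0\leq f\leq r$ and let $\bc$ be a partition of $r-f$. The number of $\lambda\in\Lambda_\emptyset$ of type $(f,\bc)$ is given by \eqref{Eq:Count}.
\end{theo}

\begin{proof}
We place $\Z/n\Z$ on the circle so that $\theta$ is induced by the reflection. This fixes the parities of the poles, and $\kappa$ of them are odd. To give $\lambda$, we first choose the $f$ orbits of $\theta$ outside $Z_\lambda$, among the $(n-\kappa)/2$ orbits of size two, and the position of the letter $1$ in each of them. This accounts for the first two factors of \eqref{Eq:Count}. It remains to count the symmetric words $\omega_\lambda$ with $r-f$ ones, $s-f$ zeros and the prescribed parities of the poles, such that $c(\partial^{j-1}\omega_\lambda)=c_j$ for all $j$.

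The word $\partial^j\omega_\lambda$ has $n_j$ letters, $c_{j+1}$ descents and $\kappa_j$ odd poles. For $j\geq1$, it thus has $\kappa_{j-1}$ even poles. The last word $\partial^m\omega_\lambda$ consists of $s-r$ zeros, with prescribed parities of the poles. Since $s-r\equiv\kappa_m\bmod2$, there is exactly one such word, unless $r=s$ and $\kappa_m=2$. Outside this exceptional case, we apply Lemma \ref{Lem:Fibers} to $\partial^j\omega_\lambda$ for $j=m,m-1,\dots,1$, and we obtain \eqref{Eq:Count}.

If $r=s$ and $\kappa_m=2$, there is no such word, and we must check that \eqref{Eq:Count} vanishes. If $m\geq1$, then $n_m=\kappa_{m-1}=0$, and the last factor is $[x^{c_m}]\,1=0$. If $m=0$, then $f=n/2$ and $\kappa=2$, and the binomial coefficient is zero.
\end{proof}

\begin{corol}\label{Cor:List}
The classes of maximal dimension at Iwahori level are in bijection with the pairs $(f,\bc)$ listed in Theorem \ref{B}.
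\end{corol}

\begin{proof}
By Theorems \ref{Theo:Generic} and \ref{Theo:Count}, we must decide when \eqref{Eq:Count} is non-zero. We have seen that it vanishes if $r=s$ and $\kappa_m=2$. Assume that we are not in this case. Then the binomial coefficient is non-zero. If $\kappa_{j-1}\geq1$, all the coefficients of the $j$-th series are positive. If $\kappa_{j-1}=0$, then $n_j>0$, and the $j$-th factor is non-zero if and only if $c_j\equiv c_{j+1}\bmod2$. Distinguishing the cases $\kappa=1$, $\kappa=0$ and $\kappa=2$ gives the three lists.
\end{proof}

\subsection{The supersingular locus}

\begin{corol}\label{Cor:Supersingular}
We have $\dim X(\mu,\tau)_K=rs$ if and only if $2j\equiv r-\epsilon\bmod n$ for some $j\notin K$. If $n$ is even and $r-\epsilon$ is odd, then $\dim X(\mu,\tau)_\emptyset=rs-1$.
\end{corol}

\begin{proof}
All the nodes are special, and $\tau\sigma$ acts on them by $j\mapsto r-\epsilon-j$. The first assertion thus follows from Example \ref{Ex:Connected}.

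Assume that $n$ is even and that $r-\epsilon=2j+1$. Then $\dim X(\mu,\tau)_\emptyset\leq rs-1$, and $\tau\sigma$ exchanges the nodes $j$ and $j+1$. Let $\lambda$ be the indicator function of the classes of $j-r+1,\dots,j$. The element $u=t^\lambda\tau^{-1}$ preserves the interval $\{j+1,\dots,j+n\}$. Identifying this interval with $\{1,\dots,n\}$, we have in one-line notation
\[
u=[\,s+1,\dots,s+r,\ 1,\dots,s\,].
\]
Exchanging the entries $s+1$ and $1$ gives
\[
u'=[\,1,\ s+2,\dots,s+r,\ s+1,\ 2,\dots,s\,].
\]
By \eqref{Eq:Bruhat} we have $u'<u$, so that $u'\tau\in\Adm(\mu)$. Its length is $(r-1)s+(s-1)=rs-1$. The support of $u'$ contains neither $s_j$ nor $s_{j+1}$, so the $\sigma$-support of $u'\tau$ is of finite type. By Theorem \ref{Theo:Known} (3), we have $\dim X_{u'\tau}(\tau)=rs-1$.
\end{proof}

\end{document}
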